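\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\cw}{c_{\mathrm{ww}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[A short proof of modulational instability]{A short proof of modulational instability in \\ the full-dispersion shallow water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hur and Pandey found an index whose sign decides whether a small periodic wave train of the full-dispersion shallow water equations is modulationally unstable or spectrally stable near the origin. We give a short proof of their theorem. The eigenvalue problem reduces to a scalar equation and then to a symmetric $3\times3$ matrix, of which only two entries need to be calculated for nonzero amplitude. No eigenfunction is expanded and no computer algebra is used. We also correct a misprint in the index, prove that the critical wave number is unique, and show that the waves at the critical wave number are unstable.
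\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Stokes wave is unstable to slow modulations once the product of its wave number and the water depth exceeds $1.363\dots$. The prediction goes back to Benjamin and Feir \cite{BF, Ben} and Whitham \cite{Whi}; see also Lighthill \cite{Lig}. Bridges and Mielke \cite{BM} proved it for small waves. The formal argument needs only three quantities: the curvature of the dispersion relation, the second harmonic of the wave, and the induced mean flow. Rigorous proofs usually calculate a great deal more, even for model equations. For one such model, we give a proof which needs no more than these three quantities.

\subsection*{The full-dispersion shallow water equations}

Hur and Pandey \cite{HP} proposed the bidirectional analogue of the Whitham equation
\begin{equation}\label{E:main}
\begin{aligned}
&\partial_t\eta+\partial_x((1+\eta)u)=0,\\
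&\partial_tu+\cw^2(|\partial_x|)\partial_x\eta+u\partial_xu=0,
\end{aligned}
\qquad\text{where}\quad \cw(\kappa)=\sqrt{\frac{\tanh\kappa}{\kappa}}.
\end{equation}
Here $\eta$ is the surface elevation and $u$ is the velocity. Their main result \cite[Theorem~3.2 and Corollary~3.3]{HP} gives an explicit index $\Delta(\kappa)$ and asserts that a small $2\pi/\kappa$-periodic wave train is modulationally unstable if $\Delta(\kappa)<0$, and spectrally stable near the origin otherwise. They found numerically that $\Delta$ changes sign once, at $\kappa_c\approx1.610$.

\subsection*{Modulational instability}

We prove both the instability and the stability in Theorem~\ref{thm:index} and Corollary~\ref{cor:kc}, using no result of \cite{HP}. The proof covers all small values of the two constants of integration, which are set to zero in the stability analysis of \cite{HP}.

The statement needs two amendments. First, a pair of parentheses is missing from the printed formula for $\Delta$; see the remark after Theorem~\ref{thm:index}. Second, ``otherwise'' must be read as $\Delta(\kappa)>0$. We prove that $\Delta$ has exactly one zero, and we show in Appendix~\ref{sec:critical} that small waves of that wave number are unstable. The appendix is not needed for the rest of the paper.

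The idea is to write the eigenvalue as $\lambda=ic\sigma\xi$, where $c$ is the wave speed and $\xi$ is the Floquet exponent, \emph{before} making any reduction. Both equations in \eqref{E:main} are conservation laws, so we may integrate their linearizations once and eliminate the velocity. This leaves a scalar operator which is symmetric and is analytic through $\xi=0$. Its Schur complement on the three lowest Fourier modes has determinant $\xi^2F(\sigma)$, by translation and reflection invariance. At the rest state $F$ has two simple zeros and one double zero, all real. Stability is then decided by the sign which the perturbed $F$ takes at a single point, the location of that double zero.

\subsection*{Comparison to other proofs}

The only earlier proof for \eqref{E:main} that we know is the one in \cite{HP}, which builds on \cite{HJ}. It expands a basis of a four dimensional spectral subspace, calculates two $4\times4$ matrices, and evaluates three discriminant quantities of a quartic by computer algebra. Later methods for related equations use Kato's similarity transformations, followed by block diagonalization \cite{BMV1, MR} or by a direct study of the reduced matrix \cite{CN}, or else a periodic Evans function \cite{HHY}. Several of them describe the unstable spectrum more finely than we do, but they require expansions of a spectral basis or of a monodromy matrix. None of these steps occurs below, and we do not need the nonlinear correction to the wave speed.

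Several ingredients are borrowed. Nguyen and Strauss \cite{NS} applied a Lyapunov--Schmidt reduction to the Benjamin--Feir eigenvalue problem. Lin \cite{Lin} recast eigenvalue problems for solitary waves in terms of $\lambda$-dependent scalar operators. Scaling $\lambda$ by $\xi$ is standard in modulation theory, and \cite{BH, HP} apply it to the reduced problem. Symmetries are used in \cite{BMV1, CN} to show that certain matrix entries vanish to all orders. Our contribution is to combine these devices in an order which leaves almost nothing to calculate.

\subsection*{Notation}

Unless $\mathbb{R}$ is indicated, $L^2$ and $H^k$ are spaces of $2\pi$-periodic functions of $z$. We write $D=-i\partial_z$, $\Pi f$ for the mean of $f$, and $\langle f,g\rangle=\Pi(f\bar g)$. The orthogonal projection onto the span of $1$, $e^{iz}$, $e^{-iz}$ is $P$, and $Q=1-P$. The wave number $\kappa>0$ is fixed, and constants may depend on it.

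\section{Small periodic wave trains}\label{sec:existence}

\subsection{Properties of the dispersion relation}

Let
\begin{equation}\label{def:m}
m(k)=\frac{\cw^2(\kappa k)}{\cw^2(\kappa)}\quad\text{and}\quad \Omega(k)=k\sqrt{m(k)},
\end{equation}
so that $m(1)=\Omega(1)=1$. The function $m$ is even, and it is holomorphic and bounded in a strip about the real axis. On $[0,\infty)$ it decreases strictly to zero, while $\Omega$ increases. We shall use the constants
\begin{equation}\label{def:const}
p=1-\Omega'(1),\quad \gamma=\Omega''(1),\quad W=m(0)-(1-p)^2,\quad h_2=\frac{3}{4(1-m(2))}.
\end{equation}
Since $0\leq\Omega'(1)\leq1<m(0)$, we have $W>0$.

\subsection{Periodic traveling waves}

Let $z=\kappa(x-ct)$ and $h=1+\eta$. A traveling wave of \eqref{E:main} is a solution of
\begin{equation}\label{E:steady}
(c-u)h=\text{const},\qquad \cw^2(\kappa D)\eta+\tfrac12(c-u)^2=\text{const}.
\end{equation}
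By a \emph{small $2\pi/\kappa$-periodic wave train} we mean a nonconstant even solution with $(\eta,u,c)$ near $(0,0,\cw(\kappa))$ in $H^1\times H^1\times\mathbb{R}$. This includes all the waves of \cite[Theorem~2.1]{HP}.

The system \eqref{E:steady} is invariant under
\begin{equation}\label{E:scaling}
(h,u,c)\mapsto(s^2h,\,su+u_0,\,sc+u_0),\qquad s>0,\quad u_0\in\mathbb{R}.
\end{equation}
Choosing first $s$ near $1$ and then $u_0$ near $0$, we arrange that $\Pi\eta=0$ and $(c-u)h=c$. Then \eqref{E:steady} becomes
\begin{equation}\label{E:profile}
\mu\,m(D)\eta+\tfrac12h^{-2}=\text{const},\qquad\text{where}\quad \mu=\cw^2(\kappa)/c^2.
\end{equation}

\begin{theorem}[Existence]\label{thm:existence}
Near $(\eta,\mu)=(0,1)$ in $H^1\times\mathbb{R}$, the nonzero even solutions of \eqref{E:profile} with mean zero form a curve, parametrized by small $a\neq0$, with $P\eta=a\cos z$ and
\begin{equation}\label{E:small}
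\eta=a\cos z+h_2a^2\cos2z+O(a^3),\qquad \mu=1+O(a^2).
\end{equation}
For each $k\geq1$ the curve is analytic in $H^k\times\mathbb{R}$ near $a=0$. Replacing $a$ by $-a$ translates $\eta$ by $\pi$ and leaves $\mu$ unchanged.
\end{theorem}

\begin{proof}
Write $\eta=a\cos z+w$, with $w=Qw$ even. In the Banach algebra $H^k$ we have $\frac12h^{-2}=\frac12-\eta+\frac32\eta^2+O(\eta^3)$, and $m(D)-1$ is invertible on the range of $Q$. By the analytic implicit function theorem, the $Q$ component of \eqref{E:profile} has a unique small solution,
\[
w(a,\mu)=\frac{3a^2\cos2z}{4(1-\mu m(2))}+O(a^3).
\]
The $\cos z$ component then reads $a(\mu-1+O(a^2))=0$. We divide by $a$ and solve for $\mu$ by the same theorem. Uniqueness shows that the curve does not depend on $k$, and it gives the last assertion.
\end{proof}

\section{Modulational instability}\label{sec:MI}

\subsection{Spectral stability and Floquet exponents}

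We linearize \eqref{E:main} about a wave train in the moving frame. Perturbations proportional to $e^{\lambda\kappa t}$ lead to the spectral problem for
\[
\cL=\partial_z\begin{pmatrix}c-u&-h\\-\cw^2(\kappa D)&c-u\end{pmatrix}
\]
on $L^2(\mathbb{R})\times L^2(\mathbb{R})$, with domain $H^1(\mathbb{R})\times H^1(\mathbb{R})$. The map \eqref{E:scaling} multiplies $\cL$ by $s$ and conjugates it by $\operatorname{diag}(s,1)$. It is therefore enough to treat the waves of Theorem~\ref{thm:existence}.

For these waves, the Bloch transform represents $\cL$ as the direct integral over $|\xi|\leq1/2$ of
\begin{equation}\label{def:L}
\cL(\xi,a)=i(D+\xi)\begin{pmatrix}ch^{-1}&-h\\-c^2\mu\,m(D+\xi)&ch^{-1}\end{pmatrix}:H^1\times H^1\to L^2\times L^2.
\end{equation}
This family is norm continuous in $(\xi,a)$. Hence every eigenvalue of a fiber lies in the spectrum of $\cL$. Conversely, if $\cL(\xi,a)-\lambda$ is invertible for all $|\xi|\leq1/2$, then the inverses are uniformly bounded and $\lambda$ lies in the resolvent set of $\cL$.

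We call the wave \emph{modulationally unstable} if, for all small $\xi\neq0$, the operator $\cL(\xi,a)$ has an eigenvalue with positive real part which tends to zero with $\xi$. We call it \emph{spectrally stable near the origin} if the spectrum of $\cL$ in some disc about $0$ is purely imaginary.

\subsection{Spectra of $\cL(\xi,a)$}

From spectral perturbation theory we need only a count.

\begin{lemma}[Number of small eigenvalues]\label{lem:count}
\leavevmode
\begin{itemize}
\item[(a)] There is $r>0$ such that, for small $(\xi,a)$, the spectrum of $\cL(\xi,a)$ in $|\lambda|<r$ consists of four eigenvalues, counted with multiplicity. They vary continuously with $(\xi,a)$.
\item[(b)] Given $\xi_0>0$, the operator $\cL(\xi,a)-\lambda$ is invertible for all $\xi_0\leq|\xi|\leq1/2$, provided that $a$ and $\lambda$ are small enough.
\end{itemize}
\end{lemma}

\begin{proof}
On the $n$-th Fourier mode, $\cL(\xi,0)$ acts as the matrix
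\[
ik\begin{pmatrix}c&-1\\-c^2m(k)&c\end{pmatrix},\qquad k=n+\xi,
\]
whose eigenvalues are $ick(1\pm\sqrt{m(k)})$. As $|k|\to\infty$ we have $m(k)\to0$, so these eigenvalues tend to infinity and the resolvent of the matrix at a fixed $\lambda$ is $O(1/|k|)$. Hence $\cL(\xi,0)-\lambda$ is invertible between the spaces in \eqref{def:L} unless $\lambda$ is one of these eigenvalues. Zero occurs among them twice for $k=0$, once for each of $k=\pm1$, and for no other $k$.

Invertibility is an open condition, so (b) follows by compactness. For (a), take a small circle $|\lambda|=r$. The associated Riesz projection is norm continuous in $(\xi,a)$, so its rank remains four and the enclosed eigenvalues vary continuously; see \cite[Section~IV.3.5]{Kato}.
\end{proof}

\subsection{A scalar equation}

Let $0<|\xi|\leq1/2$, and put
\[
\lambda=ic\sigma\xi\quad\text{and}\quad X=\sigma\xi(D+\xi)^{-1}.
\]
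Thus $\lambda$ is purely imaginary if and only if $\sigma$ is real. After we invert $i(D+\xi)$, the equation $\cL(\xi,a)(\zeta,v)=\lambda(\zeta,v)$ becomes
\[
hv=c(h^{-1}-X)\zeta,\qquad c\mu\,m(D+\xi)\zeta=(h^{-1}-X)v.
\]
So $\lambda$ is an eigenvalue if and only if
\begin{equation}\label{def:M}
\cM(\sigma,\xi,a)=\mu\,m(D+\xi)-(h^{-1}-X)h^{-1}(h^{-1}-X)
\end{equation}
has a nontrivial kernel in $H^1$.

The operator $X$ multiplies constants by $\sigma$, and it multiplies $e^{inz}$ by $\sigma\xi/(n+\xi)$ for $n\neq0$. It therefore extends analytically to $\xi=0$, where $X=\sigma\Pi$. Hence $\cM$ is an analytic family of bounded operators on $H^1$ for $\sigma\in\mathbb{C}$ and small $(\xi,a)$.

We restrict $\sigma$ to a fixed closed disc whose interior contains $p$ and $1\pm\sqrt{m(0)}$. At $\xi=a=0$ we have $Q\cM Q=m(D)-1$ on the range of $Q$. For small $(\xi,a)$ we may thus form the Schur complement
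\begin{equation}\label{def:S}
\cS=P\cM P-P\cM Q(Q\cM Q)^{-1}Q\cM P,
\end{equation}
and $P$ maps $\ker\cM$ bijectively onto $\ker\cS$. We represent $\cS$ in the orthonormal basis
\[
\phi_0=1,\qquad \phi_1=\frac{e^{iz}+e^{-iz}}{\sqrt2},\qquad \phi_2=\frac{e^{iz}-e^{-iz}}{\sqrt2}.
\]

\begin{lemma}[Symmetries]\label{lem:symm}
The matrix of $\cS$ has the form
\begin{equation}\label{E:S}
\begin{pmatrix}A_{00}&A_{01}&\xi A_{02}\\ A_{01}&A_{11}&\xi A_{12}\\ \xi A_{02}&\xi A_{12}&\xi^2A_{22}\end{pmatrix},
\end{equation}
where the functions $A_{jk}(\sigma,\xi,a)$ are analytic, real for real $\sigma$, and even in $\xi$. Moreover, $A_{01}$ and $A_{02}$ are odd in $a$, and the others are even in $a$.
\end{lemma}

\begin{proof}
Since $h$ is real and even, the matrix of \eqref{def:M} in the Fourier basis is symmetric, and it is real for real $\sigma$. The matrix of $\cS$ inherits both properties.

The reflection $z\mapsto-z$ conjugates $\cM(\sigma,\xi,a)$ to $\cM(\sigma,-\xi,a)$, and it changes the sign of $\phi_2$ only. Translation by $\pi$ conjugates $\cM(\sigma,\xi,a)$ to $\cM(\sigma,\xi,-a)$, and it changes the signs of $\phi_1$ and $\phi_2$. This gives the parity of every entry.

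It remains to show that the last diagonal entry, which is even in $\xi$, vanishes at $\xi=0$. Both $\eta'$ and $h^{-2}\eta'$ have mean zero. So the derivative of \eqref{E:profile} gives
\[
\cM(\sigma,0,a)\eta'=\mu\,m(D)\eta'-h^{-3}\eta'=0\qquad\text{for every }\sigma.
\]
Since $P\eta'=-a\sin z$, it follows that $\cS(\sigma,0,a)\phi_2=0$ for $a\neq0$, and by continuity for $a=0$.
\end{proof}

Let $F(\sigma,\xi,a)$ be the determinant of the symmetric matrix $(A_{jk})$, so that $\det\cS=\xi^2F$. It is analytic, real for real $\sigma$, and even in both $\xi$ and $a$. For small $\xi\neq0$ and small $a$, we have shown that
\begin{equation}\label{E:equiv}
ic\sigma\xi\text{ is an eigenvalue of }\cL(\xi,a)\quad\Longleftrightarrow\quad F(\sigma,\xi,a)=0.
\end{equation}

\subsection{Perturbation calculation}

Let $\eps=\sqrt{\xi^2+a^2}$ and
\begin{equation}\label{def:Gamma}
\Gamma=3(h_2-1)-\frac{(3-2p)^2}{2W}.
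\end{equation}

\begin{lemma}[Expansion of the determinant]\label{lem:F}
We have
\begin{align}
F(\sigma,0,0)&=-4(\sigma-p)^2\big(m(0)-(1-\sigma)^2\big),\label{E:F0}\\
F(p,\xi,a)&=W\gamma\,(\gamma\xi^2+\Gamma a^2)+O(\eps^4).\label{E:Fp}
\end{align}
\end{lemma}

\begin{proof}
First let $a=0$. Then $\cM$ is a Fourier multiplier. It multiplies $1$ by $m(\xi)-(1-\sigma)^2$, and $e^{\pm iz}$ by $M(\pm\xi)$, where
\[
M(\xi)=\frac{\Omega(1+\xi)^2-(1+(1-\sigma)\xi)^2}{(1+\xi)^2}=2(\sigma-p)\xi+O(\xi^2).
\]
Hence $A_{00}=m(\xi)-(1-\sigma)^2$, $A_{01}=A_{02}=0$, and
\[
A_{11}=\xi^2A_{22}=\tfrac12(M(\xi)+M(-\xi)),\qquad \xi A_{12}=\tfrac12(M(\xi)-M(-\xi)).
\]
This proves \eqref{E:F0}. If $\sigma=p$, then $M(\xi)=\gamma\xi^2+O(\xi^3)$.

Next let $\xi=0$ and $\sigma=p$. Then $X=p\Pi$ annihilates $e^{\pm iz}$. The operators $P\cM Q$ and $Q\cM P$ are $O(a)$, so \eqref{E:small} gives
\[
A_{01}=\Pi\big((ph^{-2}-h^{-3})\phi_1\big)+O(a^2)=\frac{3-2p}{\sqrt2}\,a+O(a^2).
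\]
Because $\cS\phi_2=0$, we may read $A_{11}$ from an off-diagonal Fourier coefficient:
\[
A_{11}=\langle\cS\phi_1,\phi_1\rangle-\langle\cS\phi_2,\phi_2\rangle=2\langle\cS e^{iz},e^{-iz}\rangle.
\]
The second term of \eqref{def:S} contributes only $O(a^3)$ to this coefficient. Indeed, $Q\cM e^{\pm iz}=\frac32ae^{\pm2iz}+O(a^2)$, the operator $(Q\cM Q)^{-1}$ is a Fourier multiplier up to $O(a)$, and $e^{2iz}$ is orthogonal to $e^{-2iz}$. Since $h^{-3}=1-3\eta+6\eta^2+O(a^3)$, we obtain
\[
A_{11}=-2\Pi(h^{-3}e^{2iz})+O(a^3)=3(h_2-1)a^2+O(a^3).
\]

We combine the two cases using the parities in Lemma~\ref{lem:symm}. At $\sigma=p$,
\begin{align*}
A_{00}&=W+O(\eps^2), & A_{01}&=(3-2p)a/\sqrt2+O(\eps^3),\\
A_{11}&=\gamma\xi^2+3(h_2-1)a^2+O(\eps^4), & A_{02}&=O(\eps),\\
A_{22}&=\gamma+O(\eps^2), & A_{12}&=O(\eps^2).
\end{align*}
Therefore $F=A_{22}(A_{00}A_{11}-A_{01}^2)+O(\eps^4)$, which is \eqref{E:Fp}.
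\end{proof}

\subsection{Modulational instability index}

We now express $\gamma\Gamma$ in the notation of \cite{HP}. Write $\cw$ and $\cw'$ for their values at $\kappa$, and let
\begin{equation}\label{def:i}
\begin{aligned}
i_1&=(\kappa\cw)'',\qquad i_2=((\kappa\cw)')^2-1,\qquad i_3=\cw^2-\cw^2(2\kappa),\\
i_4&=3\Big(\cw^2+5\cw^4-2\cw^2(2\kappa)(\cw^2+2)\Big)\\
&\qquad+18\kappa\cw^3\cw'+\kappa^2(\cw')^2\big(5\cw^2+4\cw^2(2\kappa)\big).
\end{aligned}
\end{equation}
By \eqref{def:m} and \eqref{def:const},
\[
p=-\frac{\kappa\cw'}{\cw},\qquad \gamma=\frac{\kappa i_1}{\cw},\qquad W=-\frac{i_2}{\cw^2},\qquad h_2=\frac{3\cw^2}{4i_3}.
\]
Substituting into \eqref{def:Gamma} and multiplying out, we find
\[
4i_2i_3\Gamma=9\cw^2i_2+\big(12+6\cw^2-4\kappa^2(\cw')^2\big)i_3=i_4.
\]
Consequently the index
\begin{equation}\label{def:Delta}
\Delta(\kappa):=\frac{i_1i_2}{i_3}\,i_4=\frac{4\cw i_2^2}{\kappa}\,\gamma\Gamma
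\end{equation}
has the sign of $\gamma\Gamma$.

\begin{theorem}[Modulational instability index]\label{thm:index}
If $\Delta(\kappa)<0$, then every sufficiently small $2\pi/\kappa$-periodic wave train of \eqref{E:main} is modulationally unstable. If $\Delta(\kappa)>0$, then every such wave train is spectrally stable near the origin, in a disc which does not depend on the amplitude.
\end{theorem}

\begin{proof}
Suppose that $\gamma\Gamma<0$. Fix $\theta>0$ with $\theta^2<-\Gamma/\gamma$, and let $0<|\xi|\leq\theta|a|$. Since $F$ is even in $\xi$ and in $a$, and $F(p,0,0)=0$,
\[
F(\sigma,\xi,a)=F(\sigma,0,0)+F(p,\xi,a)+O(|\sigma-p|\eps^2).
\]
So Lemma~\ref{lem:F} gives, uniformly for bounded $\tau\in\mathbb{C}$,
\[
-\frac{F(p+a\tau,\xi,a)}{Wa^2}=4\tau^2-\gamma\Big(\gamma\frac{\xi^2}{a^2}+\Gamma\Big)+O(a).
\]
The two roots of the quadratic on the right are purely imaginary, bounded, and bounded away from zero. By Rouch\'e's theorem the left side has a zero within $O(a)$ of each. By \eqref{E:equiv}, the operator $\cL(\xi,a)$ has the eigenvalues
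\[
\lambda_\pm=icp\xi\pm\tfrac12c\xi\sqrt{-\gamma(\gamma\xi^2+\Gamma a^2)}+O(\xi a^2).
\]
For small $a$, one of them has positive real part.

Suppose that $\gamma\Gamma>0$. The points $p$ and $1\pm\sqrt{m(0)}$ are distinct, because $W\neq0$. Choose small disjoint closed intervals centered at them. By \eqref{E:F0}, the function $F(\cdot,0,0)/W$ is negative at both ends of the interval about $p$, and it has opposite signs at the two ends of each of the other intervals. These signs persist for small $(\xi,a)$. On the other hand, \eqref{E:Fp} shows that $F(p,\xi,a)/W>0$ for all small $(\xi,a)\neq(0,0)$. Hence $F(\cdot,\xi,a)$ has four distinct real zeros.

For small $\xi\neq0$, these zeros give four distinct, purely imaginary eigenvalues of size $O(\xi)$. By Lemma~\ref{lem:count}(a) there is no other spectrum in $|\lambda|<r$, and by continuity all four eigenvalues vanish at $\xi=0$. This settles $|\xi|\leq\xi_0$, for some $\xi_0>0$ independent of $a$. By Lemma~\ref{lem:count}(b), the remaining Floquet exponents contribute no spectrum to a fixed smaller disc when $a$ is small.
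\end{proof}

The condition $\gamma\Gamma<0$ is the criterion of Lighthill \cite{Lig} and Whitham \cite{Whi}. The first term of \eqref{def:Gamma} contains the second harmonic, and the second term is the effect of the mean flow.

\begin{remark*}
In the August 2016 version of \cite{HP}, and again in \cite{Pan}, the large parentheses in \eqref{def:i} are missing, so that the factor $3$ multiplies $\cw^2$ alone. This is evidently a misprint. It is reported in \cite{HP} that $\kappa i_4\to-3$ as $\kappa\to\infty$ and that $i_4$ vanishes near $1.610$. Both statements are true of \eqref{def:i}, whereas the printed expression gives $\kappa i_4\to1$.
\end{remark*}

\subsection{Critical wave number}

Let $y=\tanh^2\kappa$, which increases from $0$ to $1$ with $\kappa$. From \eqref{def:m} and \eqref{def:const} we get $m(2)=1/(1+y)$ and
\begin{gather*}
m(0)=\frac{\kappa}{\tanh\kappa}=\sum_{n\geq0}\frac{y^n}{2n+1},\qquad
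p=\frac{1-(1-y)m(0)}{2}=\sum_{n\geq1}\frac{y^n}{4n^2-1},\\
W=ym(0)-p^2,\qquad \gamma=-\kappa^2(1-y)-p^2<0.
\end{gather*}
Thus $-\Delta$ has the sign of
\begin{equation}\label{E:monotone}
\frac{4W\Gamma}{3-y}=3\,\frac Wy-2\,\frac{(3-2p)^2}{3-y}.
\end{equation}
We claim that this is a strictly increasing function of $y$.

The coefficients of $p$ sum to $1/2$, and those of index at least $n/2$ are at most $1/(n^2-1)$. For $n\geq2$, the coefficient of $y^n$ in $p^2$ is therefore at most $1/(n^2-1)$. This does not exceed $1/(2n-1)$, the corresponding coefficient in $ym(0)$. So $W/y$ has nonnegative coefficients and is nondecreasing. Next, since $y/3\leq p\leq1/2$ and $dp/dy\geq1/3$, the derivative of $(3-2p)^2/(3-y)$ has the sign of
\[
3-2p-4(3-y)\frac{dp}{dy}\leq\frac23y-1<0.
\]
This proves the claim.

The function \eqref{E:monotone} tends to $-3$ as $y\to0$ and to $+\infty$ as $y\to1$, so it has exactly one zero. To locate the zero, we evaluate $\Gamma\approx-2.0\times10^{-5}$ at $\kappa=1.6098$ and $\Gamma\approx9.9\times10^{-5}$ at $\kappa=1.6099$. Theorem~\ref{thm:index} now yields the following.

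\begin{corollary}[Critical wave number]\label{cor:kc}
The index $\Delta$ has exactly one positive zero, $\kappa_c=1.6098\ldots\approx1.610$, which is also the only positive zero of $i_4$. Sufficiently small $2\pi/\kappa$-periodic wave trains of \eqref{E:main} are modulationally unstable for $\kappa>\kappa_c$, and spectrally stable near the origin for $0<\kappa<\kappa_c$.
\end{corollary}

\section{Effects of surface tension}\label{sec:ST}

Surface tension $T>0$ multiplies $\cw^2(\kappa)$ by $1+T\kappa^2$. We define $m$ and $\Delta$ with this new symbol and assume, as in \cite[Section~5]{HP}, that $m(n)\neq1$ for $n=2,3,\dots$. We also assume that $\Delta\neq0$, so that $W\neq0$.

Now $m(k)$ grows like $|k|$. We therefore regard \eqref{E:profile} and \eqref{def:M} as maps from $H^{k+1}$ to $H^k$, and we give $\cL(\xi,a)$ the domain $H^2\times H^1$. The two rows of the matrix resolvent in the proof of Lemma~\ref{lem:count} are $O(|k|^{-2})$ and $O(|k|^{-1})$, so part (a) still holds. The proofs of Theorem~\ref{thm:existence} and of Lemmas~\ref{lem:symm} and~\ref{lem:F} are unchanged, and the proof of Theorem~\ref{thm:index} uses neither the sign of $W$ nor that of $\gamma$.

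Hence small wave trains are modulationally unstable if $\Delta<0$. If $\Delta>0$, then the four small eigenvalues are purely imaginary for all small $(\xi,a)$. If in addition $k=\pm1$ are the only real solutions of $m(k)=1$, then Lemma~\ref{lem:count}(b) holds too, and the waves are spectrally stable near the origin.

\appendix

\section{Instability at the critical wave number}\label{sec:critical}

We return to $T=0$. At $\kappa=\kappa_c$ we have $\Gamma=0$, and terms of order $a^4$ decide the question. Berti, Maspero and Ventura \cite{BMV2} proved the counterpart of the following result for Stokes waves.

\begin{proposition}[Critical case]
Sufficiently small $2\pi/\kappa_c$-periodic wave trains of \eqref{E:main} are modulationally unstable.
\end{proposition}

\begin{proof}
It suffices to show that $F(\cdot,0,a)$ has a pair of nonreal zeros near $p$ for small $a\neq0$. Such zeros persist for small $\xi$, and then \eqref{E:equiv} applies.

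Put $\xi=0$, $\sigma=p+a^2\tau$, and $B_{jk}=A_{jk}-A_{0j}A_{0k}/A_{00}$ for $j,k=1,2$. Then $F=A_{00}(B_{11}B_{22}-B_{12}^2)$, with $A_{00}=W+O(a^2)$ and $B_{22}=\gamma+O(a^2)$. We shall find constants $q_0$, $q_1$, $q_2$ such that, for bounded $\tau$,
\begin{equation}\label{E:B}
B_{11}=(q_0+q_1\tau)a^4+O(a^6),\qquad B_{12}=2(\tau+q_2)a^2+O(a^4).
\end{equation}
The $B_{jk}$ are analytic in $(\tau,a)$ and even in $a$, so we may take $\tau$ real while calculating. Let $\beta=(3-2p)/(2W)$.

\medskip
\noindent\emph{The entry $B_{11}$.}
We use a form of Whitham's averaged Lagrangian \cite{Whi}. Freeze $\mu$ and $\sigma$, and for small, real, even $\zeta\in H^1$ let
\[
J(\zeta)=\mu\langle m(D)\zeta,\zeta\rangle-(1+\sigma\Pi\zeta)^2\,\Pi\big((1+\zeta)^{-1}\big).
\]
At $\zeta=\eta$, the gradient of $J$ is a constant function by \eqref{E:profile}, and the Hessian is $2\cM$. Let $\Phi(b,\alpha)$ be the value of $J$ when $P\zeta=b+\alpha\cos z$ and $Q\zeta$ is determined by $Q\nabla J=0$. The Hessian of $\Phi$ is the Schur complement of that of $J$. So at $(b,\alpha)=(0,a)$,
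\begin{equation}\label{E:Hess}
\Phi_\alpha=0,\qquad \Phi_{bb}=2A_{00},\qquad \Phi_{b\alpha}=\sqrt2A_{01},\qquad \Phi_{\alpha\alpha}=A_{11}.
\end{equation}

Write $H=1+b$, $j=1+\sigma b$, $\nu=\mu H^3/j^2$, and $\zeta=b+H\rho$. Then
\[
J=\mu m(0)b^2+\frac{j^2}{H}\Big[\nu\langle m(D)\rho,\rho\rangle-\Pi\big((1+\rho)^{-1}\big)\Big].
\]
As in Theorem~\ref{thm:existence}, $\rho=s\cos z+\rho_2\cos2z+\rho_3\cos3z+O(s^4)$, where $s=\alpha/H$, $\rho_2=O(s^2)$ is even in $s$, and $\rho_3=O(s^3)$ is odd. Through order $s^6$, the bracket equals
\begin{align*}
&-1+\tfrac12(\nu-1)s^2-\tfrac38s^4-\tfrac5{16}s^6
+\tfrac12(\nu m(2)-1)\rho_2^2+\tfrac34s^2\rho_2+\tfrac54s^4\rho_2-\tfrac32s^2\rho_2^2\\
&\qquad+\tfrac12(\nu m(3)-1)\rho_3^2+\tfrac12(3s\rho_2-s^3)\rho_3.
\end{align*}
Taking the stationary value in $\rho_2$ and $\rho_3$, we obtain
\[
\Phi=\mu m(0)b^2-\frac{j^2}{H}+\frac12\Big(\mu-\frac{j^2}{H^3}\Big)\alpha^2
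+\frac{j^2}{H^5}K_4(\nu)\alpha^4+\frac{j^2}{H^7}K_6(\nu)\alpha^6+O(\alpha^8),
\]
where $K_4(\nu)=\frac{9}{32}(1-\nu m(2))^{-1}-\frac38$, and $K_6$ and the remainder are analytic. The values of $K_4$, $K_4'$, $K_6$ at $\nu=1$ are
\[
k_4=\frac38(h_2-1),\quad k_4'=\frac{3h_2}{8y},\quad
k_6=\frac{(3h_2-1)^2}{8(1-m(3))}-\frac32h_2^2+\frac54h_2-\frac5{16}.
\]
Now \eqref{E:Hess} gives $\mu=1-4k_4a^2+O(a^4)$ and
\begin{align*}
A_{00}&=m(0)-(1-\sigma)^2-\tfrac12\big(8k_4m(0)+p^2-6p+6\big)a^2+O(a^4),\\
\sqrt2A_{01}&=(3-2\sigma)a+4\big((2p-5)k_4+(3-2p)k_4'\big)a^3+O(a^5),\\
A_{11}&=\Phi_{\alpha\alpha}-\Phi_\alpha/a=8k_4a^2+(24k_6-32k_4k_4')a^4+O(a^6).
\end{align*}
The coefficient of $a^2$ in $B_{11}$ is $\Gamma=0$. The first formula in \eqref{E:B} follows, with
\begin{align*}
q_0&=24k_6-32k_4k_4'-8\beta\big((2p-5)k_4+(3-2p)k_4'\big)-\beta^2\big(8k_4m(0)+p^2-6p+6\big),\\
q_1&=4\beta+4(1-p)\beta^2.
\end{align*}

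\medskip
\noindent\emph{The entry $B_{12}$.}
Let $E=P-(Q\cM Q)^{-1}Q\cM P$. Differentiating \eqref{def:S} gives $\langle\partial_\xi\cS\,\phi,\psi\rangle=\langle\partial_\xi\cM\,E\phi,E\psi\rangle$. Hence $B_{12}=2\langle\partial_\xi\cM\,f,g\rangle$, where
\begin{align*}
f&=\tfrac1{\sqrt2}E(\phi_1-A_{01}/A_{00})=\cos z+a(2h_2\cos2z-\beta)+O(a^2),\\
g&=\tfrac1{\sqrt2}E\phi_2=D\eta/a=i\sin z+2iah_2\sin2z+O(a^2).
\end{align*}
The remainders contain no first harmonic, so they do not affect $B_{12}$ at order $a^2$.

Define $Y1=0$ and $Ye^{inz}=e^{inz}/n$ for $n\neq0$. At $\xi=0$ we have $\partial_\xi X=\sigma Y$. Since $\Pi g=0$,
\[
\tfrac12B_{12}=\mu\langle m'(D)f,g\rangle+\sigma\langle h^{-2}f,Yg\rangle
+\sigma\langle h^{-2}Yf,g\rangle-\sigma^2(\Pi f)\langle h^{-1},Yg\rangle.
\]
We use $m'(1)=-2p$ and $h^{-2}=1-2a\cos z+a^2(3\cos^2z-2h_2\cos2z)+O(a^3)$. Through order $a^2$, the four terms are, in order,
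\begin{gather*}
-p+\big(4pk_4+2h_2^2m'(2)\big)a^2,\qquad \tfrac12\sigma+p\big(h_2^2-2h_2+\tfrac98+\beta\big)a^2,\\
\tfrac12\sigma+p\big(h_2^2-h_2+\tfrac38\big)a^2,\qquad -\tfrac12p^2\beta a^2.
\end{gather*}
The second formula in \eqref{E:B} follows, with
\[
q_2=2h_2^2m'(2)+p\big(2h_2^2-\tfrac32h_2+\beta\big)-\tfrac12p^2\beta.
\]

\medskip
\noindent\emph{Conclusion.}
By \eqref{E:B}, uniformly for bounded $\tau\in\mathbb{C}$,
\[
-\frac{F(p+a^2\tau,0,a)}{Wa^4}=4(\tau+q_2)^2+|\gamma|(q_0+q_1\tau)+O(a^2).
\]
The quadratic has nonreal roots if $|\gamma|q_1^2<16(q_0-q_1q_2)$. For $1.6098<\kappa<1.6099$, the explicit formulas above give the following values, each to within $10^{-3}$:
\begin{gather*}
m(0)\approx1.744,\quad m'(2)\approx-0.264,\quad p\approx0.371,\quad \gamma\approx-0.521,\quad h_2\approx1.630,\\
\beta\approx0.837,\quad k_4\approx0.236,\quad k_4'\approx0.717,\quad k_6\approx0.700.
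\end{gather*}
They imply that $q_0>2$, $0<q_1<5.2$ and $q_2<0$. (The values are about $2.22$, $5.11$ and $-0.087$.) Hence
\[
|\gamma|q_1^2<15<32<16(q_0-q_1q_2),
\]
and Rouch\'e's theorem provides the required nonreal zeros.
\end{proof}

\end{document}
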